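# A short proof of Nemes's theorems on the asymptotic expansion of the Barnes G-function

Claude

*Autonomous unpublished manuscript*

**Abstract.** Nemes proved four integral representations, several error bounds and an exponentially improved expansion for the remainder in the asymptotic series of $\log G(z+1)$. We prove all of them by one short argument, starting from the product and the recurrence for $G$. The recurrence gives an integral for the remainder, and a quarter turn of the path converts it into a dilogarithm integral. Writing $z=ab$ extends that integral to the whole cut plane. Taking absolute values then gives every error bound, and expanding the dilogarithm gives the exponentially improved expansion.

## 1. The theorems

Let $D=\mathbb C\setminus(-\infty,0]$ and $\theta=\arg z\in(-\pi,\pi)$. The logarithms of $z$, $\Gamma(z+1)$ and $G(z+1)$ are taken holomorphic on $D$ and real for $z>0$. Write $B_m$ and $B_m(t)$ for the Bernoulli numbers and polynomials, and put

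$$P_m(t)=B_m(t-\lfloor t\rfloor),\qquad c_n=\frac{B_{2n+2}}{2n(2n+1)(2n+2)},\qquad L(t)=\operatorname{Li}_2(e^{-2\pi t})=\sum_{k\ge1}\frac{e^{-2\pi kt}}{k^2},$$

$$F(z)=\log G(z+1)-z\log\Gamma(z+1),\qquad Q(z)=\tfrac12\left(z^2+z+\tfrac16\right)\log z-\tfrac14z^2 .$$

The Glaisher–Kinkelin constant is defined, as usual, by $\log A=\lim_{n\to\infty}\left(\sum_{k\le n}k\log k-Q(n)\right)$; see also Remark 3. For $N\ge1$ and $z\in D$, the remainder studied in [7] is

$$R_N(z)=F(z)+Q(z)+\log A-\sum_{n=1}^{N-1}\frac{c_n}{z^{2n}}.$$

**Theorem A** ([7, Theorem 1.1]). *For $|\theta|<\pi/2$,*

$$R_N(z)=\frac{(-1)^{N+1}}{\pi z^{2N}}\int_0^\infty\left(\int_0^1\frac{s^{2N-1}\,ds}{1+(st/z)^2}\right)t^{2N}\log(1-e^{-2\pi t})\,dt,\tag{A1}$$

$$R_N(z)=\frac{(-1)^N}{2\pi^2z^{2N}}\int_0^\infty\frac{t^{2N-1}L(t)}{1+(t/z)^2}\,dt.\tag{A2}$$

*For all $z\in D$,*

$$R_N(z)=-\frac1{2N(2N+1)}\int_0^\infty\frac{P_{2N+1}(t)}{(t+z)^{2N}}\,dt,\tag{A3}$$

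$$R_N(z)=\frac1{(2N+1)(2N+2)}\int_0^\infty\frac{B_{2N+2}-P_{2N+2}(t)}{(t+z)^{2N+1}}\,dt.\tag{A4}$$

**Theorem B** ([7, Theorems 1.2 and 1.3]). *Let $\rho=R_N(z)/(c_Nz^{-2N})$ be the ratio of the remainder to the first omitted term.*

*(a) If $z>0$, then $0<\rho<1$.*

*(b) If $|\theta|\le\pi/4$, then $|\rho|\le1$. If $\pi/4<|\theta|\le\pi/2$, then*

$$|\rho|\le\min\left\{|\csc2\theta|,\ \sqrt{\tfrac e4\left(2N+\tfrac52\right)}\right\}.$$

*(c) For all $z\in D$, $|\rho|\le\sec^{2N+1}(\theta/2)$.*

*(d) For $\pi/4<\theta<\pi$, let $I_\theta$ be the open interval from $\max(0,\theta-\frac\pi2)$ to $\min(\frac\pi2,\theta-\frac\pi4)$, and let $I_{-\theta}=-I_\theta$. If $\pi/4<|\theta|<\pi$, the equation*

$$(2N+3)\cos(3\varphi-2\theta)=(2N-1)\cos(\varphi-2\theta)$$

*has exactly one root $\varphi^*\in I_\theta$, and*

$$|\rho|\le\frac{|\csc(2(\theta-\varphi^*))|}{\cos^{2N+1}\varphi^*}.$$

The terminant is defined for $p>0$ and $|\arg w|<\pi$ by

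$$\widehat T_p(w)=\frac{e^{\pi ip}w^{1-p}e^{-w}}{2\pi i}\int_0^\infty\frac{t^{p-1}e^{-t}}{w+t}\,dt,$$

and elsewhere by analytic continuation.

**Theorem C** ([7, Theorem 1.4]). *Let $N_1,N_2,\dots$ be arbitrary non-negative integers. For $z\in D$ put $w_k=2\pi kz$, take $\arg(\pm iw_k)=\theta\pm\pi/2$, and set*

$$U_k(z)=\frac1{2\pi^2k^2}\sum_{n=0}^{N_k-1}\frac{(-1)^n(2n+1)!}{w_k^{2n+2}},\qquad V_k(z)=\frac1{2\pi ik^2}\sum_\pm e^{\pm iw_k}\,\widehat T_{2N_k+1}(\pm iw_k).$$

*Then*

$$R_1(z)=-\sum_{k\ge1}\bigl(U_k(z)+V_k(z)\bigr),$$

*and the series converges absolutely. Hence $R_1=-\sum U_k-\sum V_k$ whenever either of these two series converges. Both converge absolutely if $N_k\le2\pi k|z|$ for all large $k$. This covers bounded $N_k$ and the optimal choice $N_k\sim\pi k|z|$.*

These statements make two corrections to the arXiv text of [7]: a sign in (A4), and the grouping of the two series in Theorem C. Remarks 1 and 2 show that both are necessary.

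## 2. Earlier proofs and what is new

The expansion is due to Ferreira and López [4]. It is a form of Barnes's series [3]. They gave a Laplace integral for $R_N$, and Adamchik [1] derived the case $N=1$ from the Hurwitz zeta function. Pedersen [10] showed that $(-1)^NR_N$ is completely monotonic.

I know two proofs of Theorems A–C, both by Nemes. The first is in [7]. The second, in [8], proves analogous results for the Hurwitz function $\zeta(s,z)$. It transfers them to $G$ through Vardi's formula for $\log G$ in terms of $\zeta'(-1,z)$ and a limit $s\to-1$.

Both proofs have two separate branches, each starting from quoted integral formulas. One branch gives the dilogarithm integral and most of the bounds. The other gives the Bernoulli integrals and the bound B(c). The table lists what each part rests on.

| Part | In [7] | In [8] | Here |
|---|---|---|---|
| (A3), (A4) | Vardi's formula; Euler–Maclaurin continuation of $\zeta(s,z)$ | The same | The product and recurrence for $G$ |
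| (A1), (A2) | Formula for $\int\log\Gamma$; integral for Binet's function; integral for $\log A$ | Vardi's formula; continued Laplace integral for $\zeta(s,z)$; partial fractions for $1/(e^u-1)$ | A quarter turn of the Bernoulli integral |
| B(b), B(d) | Rotation of a double integral; Meijer's lemma | Separate bounds for terminants | Inequality (9) below |
| B(c) | Separate argument from (A4) and the sign of its kernel | The same | Inequality (9) again |
| C on all of $D$ | Large-argument behaviour of terminants | The same | The series defining $L$ |

What is new is the proof, which is simpler in three ways.

1. It assumes no integral representation of $G$, $\log\Gamma$ or the remainder, and it does not use the Hurwitz zeta function.
2. It has one branch. The dilogarithm and Bernoulli integrals come from the same integral along two rays.
3. A single formula, (8), yields every bound and Theorem C, with no estimates for terminants.

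The individual devices are classical. Step 1 adapts the difference-equation treatment of $\log\Gamma$ found in Stieltjes [11] and Artin [2]. Its use of the third derivative reflects Vignéras's characterisation of $G$ [12]. The passage from a periodic kernel to an exponentially decaying one also has a classical analogue for $\log\Gamma$. Formula (8) is a convenient form of the path rotation used in [7], and (7) is the standard estimate in [13, p. 252].

I claim no numerical improvement. The paper [8] treats a more general function, and together with the terminant bounds collected in [9, Appendix B] it gives somewhat sharper constants than those in Theorem B.

## 3. The proof

Apart from basic real and complex analysis, we use only the following textbook facts [6, Chapters 5, 24, 25]. The first are the defining products

$$G(z+1)=(2\pi)^{z/2}e^{-(z(z+1)+\gamma z^2)/2}\prod_{n\ge1}\left(1+\frac zn\right)^ne^{-z+z^2/(2n)},\qquad \frac1{\Gamma(z+1)}=e^{\gamma z}\prod_{n\ge1}\left(1+\frac zn\right)e^{-z/n},$$

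and the recurrences $G(z+1)=\Gamma(z)G(z)$ and $\Gamma(z+1)=z\Gamma(z)$. The others are $P_m'=mP_{m-1}$ for $m\ge3$, $B_3=B_5=\dots=0$, and

$$P_2(t)=\frac1{\pi^2}\sum_{k\ge1}\frac{\cos2\pi kt}{k^2},\qquad B_{2n}=(-1)^{n+1}\frac{2(2n)!\,\zeta(2n)}{(2\pi)^{2n}}.\tag{1}$$

### Step 1. The recurrence gives (A3) and (A4)

For $m\ge1$ and $z\in D$ let

$$H_m(z)=-\frac1{m(m+1)}\int_0^\infty\frac{P_{m+1}(t)}{(t+z)^m}\,dt.$$

For $m\ge2$ the integral converges absolutely and is holomorphic on $D$. Integration by parts gives

$$H_m(z)=\frac{B_{m+2}}{m(m+1)(m+2)z^m}+H_{m+1}(z).\tag{2}$$

In particular, $H_1$ converges as an improper integral and equals $H_2$. So $H_1(x)$ and $H_1'''(x)$ tend to $0$ as $x\to+\infty$.

We claim that $R_1=H_1$. The recurrences give $F(x+1)-F(x)=-(x+1)\log(x+1)$. Hence, for $x>0$,

$$\begin{aligned}R_1(x+1)-R_1(x)&=\frac12\left(x^2+x+\frac16\right)\log\frac{x+1}x-\frac{2x+1}4\\&=\frac12\int_0^1\frac{B_2(t)}{t+x}\,dt=H_1(x+1)-H_1(x).\end{aligned}$$

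The second equality holds because $B_2(t)=x^2+x+\frac16+(t+x)(t-x-1)$. Thus $E=R_1-H_1$ has period $1$ on $(0,\infty)$.

By the two products, $F(x)$ is a quadratic polynomial plus

$$\sum_{n\ge1}\left[(n+x)\log\left(1+\frac xn\right)-x-\frac{x^2}{2n}\right].$$

So $F'''(x)=-\sum_{n\ge1}(n+x)^{-2}\to0$ as $x\to+\infty$. Also $Q'''(x)=O(1/x)$. The periodic function $E'''$ therefore tends to $0$, and so vanishes. Then $E$ is a periodic polynomial, hence constant.

Since $F(n)=-\sum_{k\le n}k\log k$, the definition of $A$ says that $R_1(n)\to0$. So the constant is $0$, and $R_1=H_1$ on $D$ by the identity theorem.

Iterating (2) gives $R_N=H_{2N}=c_Nz^{-2N}+H_{2N+1}$. The first equality is (A3). The second is (A4), because $z^{-2N}=2N\int_0^\infty(t+z)^{-2N-1}dt$.

### Step 2. A quarter turn

The function $L$ is continuous for $\operatorname{Re}t\ge0$ and holomorphic for $\operatorname{Re}t>0$. Its series shows that

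$$|L(t)|\le L(\operatorname{Re}t)\le\zeta(2)e^{-2\pi\operatorname{Re}t}.\tag{3}$$

By (1), $P_2(t)=\pi^{-2}\operatorname{Re}L(-it)$ for real $t$. Fix $x>0$ and apply Cauchy's theorem to $L(-it)/(t+x)$ in the first quadrant. By (3), the arc of radius $r$ contributes at most $\zeta(2)\int_0^{\pi/2}e^{-2\pi r\sin\alpha}d\alpha$, which tends to $0$. So the identity $R_1=H_1$ becomes

$$R_1(x)=-\frac1{2\pi^2}\operatorname{Re}\int_0^{i\infty}\frac{L(-it)}{t+x}\,dt=-\frac1{2\pi^2}\int_0^\infty\frac{t\,L(t)}{t^2+x^2}\,dt.\tag{4}$$

Termwise integration and (1) give the moments

$$\frac{(-1)^n}{2\pi^2}\int_0^\infty t^{2n-1}L(t)\,dt=(-1)^n\frac{2(2n-1)!\,\zeta(2n+2)}{(2\pi)^{2n+2}}=c_n.\tag{5}$$

Now insert in (4) the finite geometric expansion

$$\frac t{t^2+w^2}=\sum_{n=0}^{M-1}\frac{(-1)^nt^{2n+1}}{w^{2n+2}}+\frac{(-1)^Mt^{2M+1}}{w^{2M}(t^2+w^2)},\tag{6}$$

with $w=x$ and $M=N-1$. By (5), this gives (A2) for $z>0$.

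### Step 3. One formula for the cut plane

Put $\ell(\beta)=1$ for $|\beta|\le\pi/4$ and $\ell(\beta)=|\csc2\beta|$ for $\pi/4<|\beta|<\pi/2$. The distance from $-1$ to the ray of argument $-2\beta$ is $1/\ell(\beta)$. Therefore

$$|1+(s/b)^2|^{-1}\le\ell(\arg b)\qquad(s\ge0,\ \operatorname{Re}b>0).\tag{7}$$

For $a,b>0$, put $z=ab$ and $t=as$ in (A2):

$$\boxed{\,R_N(ab)=\frac{(-1)^N}{2\pi^2b^{2N}}\int_0^\infty\frac{s^{2N-1}L(as)}{1+(s/b)^2}\,ds.\,}\tag{8}$$

If $\operatorname{Re}a>0$ and $\operatorname{Re}b>0$, then $ab\in D$, and the integral converges locally uniformly by (3) and (7). Both sides are thus holomorphic in each variable. By the identity theorem, applied first in $a$ and then in $b$, **formula (8) holds whenever $\operatorname{Re}a>0$ and $\operatorname{Re}b>0$.** Every $z\in D$ is such a product, for instance with $a=b=\sqrt z$.

The case $a=1$ is (A2) in full. Integrating (A2) by parts gives (A1), because

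$$L'(t)=2\pi\log(1-e^{-2\pi t}),\qquad\int_0^t\frac{u^{2N-1}\,du}{1+(u/z)^2}=t^{2N}\int_0^1\frac{s^{2N-1}\,ds}{1+(st/z)^2}.$$

The boundary terms vanish by (3) and (7). This proves Theorem A. ∎

### Step 4. Absolute values give Theorem B

Part (a) follows from (A2) and (5), since $L(t)>0$ and $0<1/(1+(t/z)^2)<1$ for $t,z>0$.

For the other parts, take $a=e^{i\varphi}$ and $b=ze^{-i\varphi}$ in (8). Bound the denominator by (7), use $|L(as)|\le L(s\cos\varphi)$, and evaluate the resulting integral by (5). This gives

$$|\rho|\le\frac{\ell(\theta-\varphi)}{\cos^{2N}\varphi}\qquad\text{whenever }|\varphi|<\frac\pi2\text{ and }|\theta-\varphi|<\frac\pi2.\tag{9}$$

It remains to choose $\varphi$. The right side of (9) and the equation in (d) are unchanged by $(\theta,\varphi)\mapsto(-\theta,-\varphi)$, so we may assume $\theta\ge0$.

**(b)** The choice $\varphi=0$ gives the bounds $1$ and $|\csc2\theta|$. For $\pi/4<\theta\le\pi/2$, take $\varphi=\arcsin\bigl(1/\sqrt{2N+2}\bigr)\le\pi/6$. Since $\ell$ is non-decreasing on $[0,\pi/2)$, we have $\ell(\theta-\varphi)\le\ell(\pi/2-\varphi)=\csc2\varphi$. Hence

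$$|\rho|^2\le\frac1{4\sin^2\varphi\,\cos^{4N+2}\varphi}=\frac{2N+2}4\left(1+\frac1{2N+1}\right)^{2N+1}<\frac e4(2N+2),$$

which is slightly stronger than required.

**(c)** Take $\varphi=\theta/2$ and use $\ell(\beta)\le\sec\beta$. This last inequality holds because $2\sin\beta>1$ for $\pi/4<\beta<\pi/2$.

**(d)** The interval $I_\theta$ consists of those $\varphi$ with $0<\varphi<\pi/2$ and $\pi/4<\theta-\varphi<\pi/2$. So (9) gives the stated bound at *every* point of $I_\theta$. To see that $\varphi^*$ exists and is unique, use the product-to-sum identity

$$\frac{(2N+3)\cos(3\varphi-2\theta)-(2N-1)\cos(\varphi-2\theta)}{2\cos\varphi\,\sin(2\theta-2\varphi)}=(2N+1)\tan\varphi+2\cot(2\theta-2\varphi).$$

On $I_\theta$ the first term on the right is positive, the second is negative, and both are strictly increasing. At the left endpoint, the first tends to $0$ or the second to $-\infty$. At the right endpoint, the first tends to $+\infty$ or the second to $0$. So their sum has exactly one zero. ∎

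### Step 5. Expanding $L$ gives Theorem C

Take $N=1$ in (8) and insert the series for $L$:

$$R_1(ab)=-\sum_{k\ge1}J_k(a,b),\qquad J_k(a,b)=\frac1{2\pi^2k^2}\int_0^\infty\frac{s\,e^{-2\pi kas}}{s^2+b^2}\,ds.$$

The series converges absolutely, and the interchange is valid, because $\int_0^\infty sL(s\operatorname{Re}a)\,|s^2+b^2|^{-1}ds<\infty$.

It suffices to show that $J_k(a,b)=U_k(ab)+V_k(ab)$ for each $k$. Both sides are holomorphic in $a$ and in $b$, so we may assume $a,b>0$. Write $w=2\pi kab$ and $M=N_k$. The substitution $t=2\pi kas$ gives

$$J_k(a,b)=\frac1{2\pi^2k^2}\int_0^\infty\frac{t\,e^{-t}}{t^2+w^2}\,dt.$$

The definition of the terminant, together with $\frac1{t+iw}+\frac1{t-iw}=\frac{2t}{t^2+w^2}$, gives

$$V_k(ab)=\frac1{2\pi^2k^2}\int_0^\infty\frac{(-1)^Mt^{2M+1}e^{-t}}{w^{2M}(t^2+w^2)}\,dt.$$

So $J_k=U_k+V_k$ is just (6), integrated against $e^{-t}\,dt/(2\pi^2k^2)$.

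Finally, suppose $N_k\le|w_k|$. For $n<N_k$, the arithmetic–geometric mean inequality gives $(2n+1)!\le(n+1)^{2n+1}\le|w_k|^{2n+1}$. Hence $2\pi^2k^2|U_k|\le N_k/|w_k|\le1$. If this holds for all large $k$, then $\sum U_k$ converges absolutely, and therefore so does $\sum V_k$. ∎

## 4. Remarks on the statements

These remarks reconcile our statements with the arXiv text of [7]. The proofs above do not depend on them.

**Remark 1 (the sign in (A4)).** The last formula of [7, Theorem 1.1] has $-B_{2N+2}-P_{2N+2}(t)$ where (A4) has $B_{2N+2}-P_{2N+2}(t)$. By Step 1, the printed expression equals $R_N(z)-2c_Nz^{-2N}$, so it cannot equal $R_N(z)$. The corresponding formula in [8] has the correct sign.

**Remark 2 (the grouping in Theorem C).** In [7] the sums $\sum U_k$ and $\sum V_k$ are written separately for arbitrary $N_k$. They need not converge separately. For $z=i$ and $N_k=k^2$, all terms of $U_k$ have the same sign, so

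$$|U_k|\ge\frac{2\,(2k^2-1)!}{(2\pi k)^{2k^2+2}}\longrightarrow\infty.$$

Theorem C gives the separated formula in every case where it has a meaning.

**Remark 3 (the constant).** In [7], $A$ is specified by the well-known value

$$\log A=\frac{\gamma+\log2\pi}{12}-\frac{\zeta'(2)}{2\pi^2}.$$

This too follows from (4). For $x,\lambda>0$, integration by parts gives

$$\int_0^\infty\frac{te^{-\lambda t}}{t^2+x^2}\,dt+\log x=\frac\lambda2\int_0^\infty e^{-\lambda t}\log(t^2+x^2)\,dt.$$

The right side decreases to $-\gamma-\log\lambda$ as $x\downarrow0$. Take $\lambda=2\pi k$ and sum with weights $-1/(2\pi^2k^2)$. By the definition of $R_1$, formula (4) and monotone convergence,

$$\log A=\lim_{x\downarrow0}\left(R_1(x)-\tfrac1{12}\log x\right)=\frac1{2\pi^2}\sum_{k\ge1}\frac{\gamma+\log2\pi k}{k^2},$$

which is the stated value. For background on this constant see [5, §2.15].

## References

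1. V. S. Adamchik, *Contributions to the theory of the Barnes function*, arXiv:math/0308086.
2. E. Artin, *The Gamma Function*, Holt, Rinehart and Winston, 1964.
3. E. W. Barnes, *The theory of the G-function*, Quart. J. Pure Appl. Math. 31 (1900), 264–314.
4. C. Ferreira and J. L. López, *An asymptotic expansion of the double gamma function*, J. Approx. Theory 111 (2001), 298–314.
5. S. R. Finch, *Mathematical Constants*, Cambridge University Press, 2003.
6. F. W. J. Olver et al. (eds.), *NIST Handbook of Mathematical Functions*, Cambridge University Press, 2010.
7. G. Nemes, *Error bounds and exponential improvement for the asymptotic expansion of the Barnes G-function*, Proc. R. Soc. A 470 (2014), 20140534; arXiv:1406.2535.
8. G. Nemes, *Error bounds for the asymptotic expansion of the Hurwitz zeta function*, Proc. R. Soc. A 473 (2017), 20170363; arXiv:1702.05316.
9. G. Nemes, *Asymptotic expansions for the generalised trigonometric integral and its zeros*, arXiv:2412.19174.
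10. H. L. Pedersen, *On the remainder in an asymptotic expansion of the double gamma function*, Mediterr. J. Math. 2 (2005), 171–178.
11. T.-J. Stieltjes, *Sur le développement de log Γ(a)*, J. Math. Pures Appl. (4) 5 (1889), 425–444.
12. M.-F. Vignéras, *L'équation fonctionnelle de la fonction zêta de Selberg du groupe modulaire PSL(2, ℤ)*, Astérisque 61 (1979), 235–249.
13. E. T. Whittaker and G. N. Watson, *A Course of Modern Analysis*, 4th ed., Cambridge University Press, 1927.
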